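\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ggG}{\mathfrak g}
\newcommand{\mmm}{\mathfrak m}
\newcommand{\uuu}{\mathfrak u}
\newcommand{\qqq}{\mathfrak q}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\NNN}{\mathcal N}
\newcommand{\OOO}{\mathcal O}
\newcommand{\SSS}{\mathcal S}
\newcommand{\BBB}{\mathcal B}
\newcommand{\CCC}{\mathcal C}
\newcommand{\DDD}{\mathcal D}
\newcommand{\III}{\mathcal I}
\newcommand{\One}{\mathbf 1}
\newcommand{\cpt}{\mathbf K}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Var}{Var}

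\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Zeta functions for reductive groups]{Zeta functions for the adjoint action of a reductive group and the exact orders of their poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matz attached a regularised zeta function to the adjoint action of $\GL_n$ and $\SL_n$. She proved its meromorphic continuation and functional equation for $n\leq3$, and conjectured the analogue for all reductive groups. We prove both properties for every connected reductive group over a number field, and determine all poles together with their exact orders and principal parts. The orders are governed by the induction of nilpotent orbits from rational parabolic subgroups. The main step is an exact formula for the behaviour of the nilpotent terms of the trace formula under dilations.
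\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The purpose of this paper is to establish the analytic properties of the zeta function of the adjoint representation for an arbitrary reductive group. For $\SL_2$ this representation is the space of binary quadratic forms, whose zeta functions go back to Shintani \cite{Sh75}. In higher rank the space is no longer prehomogeneous. Matz \cite{Ma13} showed that one can still define a zeta function, with Chaudouard's trace formula for Lie algebras \cite{Ch02} in the role of Poisson summation.

Let $G$ be a connected reductive group over $\Q$ with Lie algebra $\ggG$ of dimension $D\geq1$. Groups over other number fields are included by restriction of scalars. Let $J_*^T$ be the sum of the non-nilpotent terms of the trace formula for $\ggG$, with truncation parameter $T$. For a test function $\Phi$ on $\ggG(\A)$ and $\lambda>0$ put $\Phi_\lambda(X)=\Phi(\lambda X_\infty,X_f)$. The zeta function is
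\begin{equation}\label{def}
\Xi^T(s,\Phi)=\int_0^\infty\lambda^{z}J_*^T(\Phi_\lambda)\,d^\times\lambda,
\qquad z=\sqrt D\Big(s+\frac{\sqrt D-1}{2}\Big).
\end{equation}
The variables $s$ and $z$ will always be related in this way. Thus $s\mapsto1-s$ corresponds to $z\mapsto D-z$.

For $\GL_n$ and $\SL_n$ with $n\leq3$, the main theorem of \cite{Ma13} (Theorem 1.2 there) gives the continuation and functional equation of $\Xi^T(s,\Phi)$, and locates its poles in terms of nilpotent orbits. The analogue for general $G$ is put forward as a conjecture after that theorem.

\subsection*{Results}
Call a geometric nilpotent orbit $\NNN$ \emph{rational} if it meets $\ggG(\Q)$, and put $d_\NNN=\frac12\dim\NNN$. Let $\DDD$ be the set of the integers $d_\NNN$ with $\NNN$ rational. We consider pairs $(P,\OOO)$ consisting of a standard parabolic $\Q$-subgroup $P=M_PU_P$ and a rational nilpotent orbit $\OOO$ in $\mmm_P$. Such a pair induces a rational orbit $\NNN$ in $\ggG$ with $d_\NNN=d_\OOO+\dim U_P$. Let $r_P$ be the corank of $P$, so that $r_G=0$. For $d\in\DDD$ set
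\[
r(d)=\max\{r_P\mid d_\OOO+\dim U_P=d\},\qquad
s_d^-=\frac{1-\sqrt D}{2}+\frac{d}{\sqrt D},\qquad s_d^+=1-s_d^-.
\]
As in \cite{Ma13} we allow test functions of finite smoothness. Functions in $\SSS^\nu(\ggG(\A))$ have $\nu$ rapidly decreasing derivatives at the real place, cf.\ \S\ref{testfcts}.

\begin{theorem}[cf.\ Theorems \ref{main} and \ref{orders}]\label{intro1}
Let $D+2\leq\nu\leq\infty$ and $\Phi\in\SSS^\nu(\ggG(\A))$, and let $T$ be arbitrary.
\begin{enumerate}[label=(\roman*)]
\item The integral \eqref{def} converges for $\Re s>\frac{1+\sqrt D}{2}$. It continues meromorphically to
$\Re s>\frac{1+\sqrt D}{2}-\frac{\nu-1}{\sqrt D}$, hence to $\C$ if $\Phi$ is a Schwartz-Bruhat function, and
\[
\Xi^T(s,\Phi)=\Xi^T(1-s,\hat\Phi).
\]
\item Every pole is one of the points $s_d^\pm$ with $d\in\DDD$, and has order at most $r(d)+1$.
\item If $\Phi\geq0$ and $\Phi(0)>0$, then every $s_d^-$ is a pole of order exactly $r(d)+1$. If $\hat\Phi\geq0$ and $\hat\Phi(0)>0$, the same holds for every $s_d^+$.
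\end{enumerate}
\end{theorem}

The principal parts at all poles are given in \eqref{continuation}. They come from the following result, in which $J_\NNN^T$ is the contribution of $\NNN$ to the trace formula and $\Phi_P$ is the constant term of $\Phi$ along $P$.

\begin{theorem}[cf.\ Theorem \ref{homogeneity}]\label{intro2}
There are explicit constants $c(P,\OOO)>0$ such that, for every rational nilpotent orbit $\NNN$, every $\lambda>0$, and all $\Phi$ and $T$ as above,
\[
J_\NNN^T(\Phi_\lambda)=\lambda^{-d_\NNN}\sum_{(P,\OOO)\text{ inducing }\NNN}
c(P,\OOO)\,\frac{(-\log\lambda)^{r_P}}{r_P!}\,J_\OOO^{M_P,T}(\Phi_P).
\]
\end{theorem}

For the general linear group the outcome is as follows.

\begin{cor}[cf.\ \S\ref{section_gl}]\label{intro3}
Let $G=\GL_n$. The poles of the distribution $\Xi^T(s,\cdot)$ are exactly the points
\[
s=\frac12\pm\frac{n_1^2+\dots+n_k^2}{2n},
\]
where $(n_1,\dots,n_k)$ runs over the partitions of $n$. The order of a pole is the largest number of parts of a partition which gives rise to it.
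\end{cor}

We also express the leading coefficients through weighted spanning trees. Note that the poles at $s=0$ and $s=1$ have order $n$. The bound $n-1$ stated in \cite[Theorem 1.2]{Ma13} therefore has to be raised by one, cf.\ Remark \ref{gl2} for a direct check.

\subsection*{Earlier work and method}
Arthur \cite{Ar85} separated the unipotent part of the trace formula into contributions of single orbits. The integral expression for $J_\NNN^T$ used here, conjectured by Hoffmann for groups, was established for all reductive Lie algebras by Chaudouard \cite{Ch18a}; see also \cite{FiLa16}. For $\GL_n$, Chaudouard analysed these distributions, including their homogeneity, in \cite{Ch18b} and made them explicit in \cite{Ch26}. We therefore do not claim the mere continuation for $\GL_n$ as new. A homogeneity property in a relative setting is proved in \cite{Ch19}.

For general $G$ there is an expansion of the nilpotent term into weighted orbital integrals \cite{Ar85,Che14}. On the group, the weights of \cite{Ar88} are known to be log-homogeneous, cf.\ \cite{MaMu23,Be26}. These facts suggest the general shape of Theorem \ref{intro2}. For the poles one needs the coefficients themselves and their non-vanishing.

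Our proof does not use weighted orbital integrals, and it involves no case distinction. By the Jacobson-Morozov theorem, the Euler vector field on a nilpotent orbit is a combination, with variable coefficients, of vector fields coming from the adjoint action. The failure of $J_\NNN^T$ to be homogeneous is therefore determined by its failure to be invariant, for which there is a formula of Arthur. This yields a differential equation in $\lambda$. Its coefficients are traces of semisimple elements of $\mathfrak{sl}_2$-triples on nilradicals, and we show that these are strictly positive. To cross the boundary of the orbit, we first extend the trace formula to test functions of bounded variation.

In \S\ref{section_notation} we fix notation. The extension of the trace formula is carried out in \S\ref{section_conv}. Theorem \ref{intro2} is proved in \S\ref{section_nilp}, and Theorem \ref{intro1} in \S\ref{section_main}. Finally, \S\ref{section_gl} treats $\GL_n$ and $\SL_n$.

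\section{Notation and conventions}\label{section_notation}
\subsection{Groups and measures}
\begin{itemize}
\item $P_0=M_0U_0$ is a minimal parabolic $\Q$-subgroup, and $A_0$ is the maximal split torus of $M_0$. The letters $P$ and $Q$ denote standard parabolic $\Q$-subgroups. We write $\ggG=\overline\uuu_P\oplus\mmm_P\oplus\uuu_P$.
\item The spaces $\aaa_P$ and $\aaa_P^Q$, the simple roots $\Delta_P^Q$, the half-sum of roots $\rho_P$ and the map $H_P:G(\A)\to\aaa_P$ are as in \cite{Ar78,Ar81}. An index $i$ stands for $P_i$. We have $r_P=\dim\aaa_P^G$.
\item $\cpt=\cpt_\infty\cpt_f$ is a maximal compact subgroup of $G(\A)$, admissible relative to $M_0$. For $M_P$ we use $\cpt\cap M_P(\A)$. We put $[G]=G(\Q)\backslash G(\A)^1$.
\item The maximal compact subgroups have volume one. So does $V(\Q)\backslash V(\A)$ for every vector space or unipotent group $V$. We fix Haar measures on $G(\A)^1$ and on all $\aaa_P$, and give $\aaa_P^Q=\ker(\aaa_P\to\aaa_Q)$ the induced measure. The measure on $M_P(\A)^1$ is determined by
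\[
dx=e^{-2\rho_P(H)}\,du\,dH\,dm\,dk\qquad\text{for }x=ue^Hmk\in G(\A)^1,\ H\in\aaa_P^G.
\]
\end{itemize}

\subsection{Characteristic functions}\label{charfcts}
We use Arthur's functions $\hat\tau_P^Q$, $\sigma_1^2$, $F^P(\cdot,T)$ and $\Gamma'_Q$. A point $T\in\aaa_0$ is \emph{sufficiently regular} if $\alpha(T)$ is large enough for all $\alpha\in\Delta_0$, with a threshold that serves for $G$ and all $M_P$. We need the following facts from \cite[\S\S5--7]{Ar78} and \cite[\S2]{Ar81}.

\begin{itemize}
\item Let $T$ be sufficiently regular, and for each $P$ let $K_P$ be a function on $P(\Q)\backslash G(\A)$. Put $K_{1,2}=\sum_{P_1\subseteq P\subseteq P_2}(-1)^{r_P}K_P$. Then
\begin{multline}\label{arthur1}
\sum_P(-1)^{r_P}\sum_{\delta\in P(\Q)\backslash G(\Q)}\hat\tau_P(H_0(\delta x)-T)K_P(\delta x)\\
=\sum_{P_1\subseteq P_2}\ \sum_{\delta\in P_1(\Q)\backslash G(\Q)}F^{P_1}(\delta x,T)\,\sigma_1^2(H_0(\delta x)-T)\,K_{1,2}(\delta x),
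\end{multline}
and the sums are finite for each $x$.
\item The function $F^{P_1}(ue^Hmk,T)$ depends only on $m\in[M_1]$ and is the characteristic function of a relatively compact set. We have $\sigma_1^1=0$ unless $P_1=G$. If $H\in\aaa_1^G$ and $\sigma_1^2(H)\neq0$, then $\alpha(H)>0$ for all $\alpha\in\Delta_1^2$, and $\|H\|\ll1+\max_{\alpha\in\Delta_1^2}\alpha(H)$. An empty maximum is read as $0$.
\item We have
\begin{equation}\label{arthur2}
\hat\tau_P(H-X)=\sum_{Q\supseteq P}(-1)^{r_Q}\hat\tau_P^Q(H)\,\Gamma_Q'(H,X).
\end{equation}
Here $\Gamma'_Q(H,X)$ depends only on the projections of $H$ and $X$ to $\aaa_Q^G$. It is bounded, and compactly supported in $H$ locally uniformly in $X$. The integral $v_Q(X)=\int_{\aaa_Q^G}\Gamma'_Q(H,X)\,dH$ is a homogeneous polynomial of degree $r_Q$, and $v_G=1$.
\end{itemize}
If $r_Q=1$, then \eqref{arthur2} gives $\Gamma_Q'(H,X)=\hat\tau_Q(H)-\hat\tau_Q(H-X)$. Hence
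\begin{equation}\label{gammaQ}
v_Q=\gamma_Q\cdot2\rho_Q,\qquad\text{where }\gamma_Q=\vol\{H\in\aaa_Q^G\mid0\leq2\rho_Q(H)\leq1\}>0.
\end{equation}

\subsection{Nilpotent orbits}\label{orbits}
An element of $\ggG$ is nilpotent if it is so in a faithful rational representation of $G$. By an \emph{orbit} we mean one of the finitely many $G(\C)$-orbits $\NNN$ of nilpotent elements. We write $\partial\NNN=\overline\NNN\setminus\NNN$, and $\One_\NNN$ for the characteristic function of $\NNN(\R)=\NNN\cap\ggG(\R)$. We view $\One_\NNN$ as a function on $\ggG(\A)$ through the real component.

We recall Lusztig-Spaltenstein induction, cf.\ \cite{LuSp79} and \cite[\S7.1]{CoMc93}. For an orbit $\OOO$ in $\mmm_P$ there is a unique orbit $\NNN=\Ind_P^G\OOO$ which meets $\OOO+\uuu_P(\C)$ in a Zariski open dense subset. This subset is a single $P(\C)$-orbit, we have $d_\NNN=d_\OOO+\dim\uuu_P$, and induction is transitive.

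As $M_P(\C)$ is transitive on $\OOO$, for every $Y\in\OOO$ the set of $U\in\uuu_P(\C)$ with $Y+U\in\NNN$ is Zariski open and dense. Thus $\NNN$ is rational if $\OOO$ is, and
\begin{equation}\label{generic}
Y\in\OOO(\R)\ \Longrightarrow\ Y+U\in\Ind_P^G\OOO\ \text{ for almost all }U\in\uuu_P(\R).
\end{equation}
For rational $\NNN$ let $\III(\NNN)$ be the set of pairs $(P,\OOO)$ with $\OOO$ rational and $\Ind_P^G\OOO=\NNN$. It contains $(G,\NNN)$.

Let $X\neq0$ be nilpotent. We call $h$ \emph{neutral} for $X$ if $h\in[X,\ggG]$ and $[h,X]=2X$. By the theorems of Jacobson-Morozov and Kostant \cite[\S3]{Ko59}, neutral elements exist, each of them lies in an $\mathfrak{sl}_2$-triple $(X,h,X^-)$, and any two are conjugate under the connected centraliser $G_X^0(\C)$.

\subsection{Test functions}\label{testfcts}
All test functions are finite sums of functions $\Phi=\varphi\otimes\Phi_f$, where $\Phi_f$ is locally constant of compact support on $\ggG(\A_f)$ and $\varphi$ is a Borel function on $\ggG(\R)$. In proofs we consider one such product and keep $\Phi_f$ fixed. We use three classes.
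\begin{itemize}
\item $\SSS^\nu(\ggG(\A))$: the function $\varphi$ is $C^\nu$, and its derivatives of order at most $\nu$ decrease rapidly. For $\nu=\infty$ this is the Schwartz-Bruhat space.
\item $\CCC_a$: the function $\varphi$ is $C^1$, and $|\varphi|_a=\sup_X(1+\|X\|)^a(|\varphi(X)|+\|d\varphi_X\|)$ is finite.
\item $\BBB$: the norm $\|\varphi\|_\BBB=\inf\sum_{j\geq0}2^{jD}V(\varphi_j)$ is finite. The infimum runs over all decompositions $\varphi=\sum_j\varphi_j$ into Borel functions with $\varphi_j(X)=0$ for $\|X\|>2^j$, and $V(\varphi_j)$ is the supremum of the total variations of $\varphi_j$ on affine lines. Note that $\sup|\varphi_j|\leq V(\varphi_j)$.
\end{itemize}
We say that $\varphi_i\to\varphi$ \emph{boundedly} if the convergence is pointwise, the norms $\|\varphi_i\|_\BBB$ and $\|\varphi\|_\BBB$ are bounded, and $|\varphi_i(X)|\ll(1+\|X\|)^{-D-1}$ uniformly in $i$.

The Fourier transform is taken with respect to a non-trivial character of $\Q\backslash\A$ and a non-degenerate invariant symmetric form $\langle\cdot,\cdot\rangle$ on $\ggG$ defined over $\Q$. It maps $\SSS^\nu(\ggG(\A))$ into $\CCC_a$ for every finite $a\leq\nu$.

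For a continuous function $w$ on $\cpt_\infty$ and $Y\in\mmm_P(\A)$ put
\[
\Phi_{P,w}(Y)=\int_\cpt\int_{\uuu_P(\A)}w(k_\infty)\,\Phi(\Ad k^{-1}(Y+U))\,dU\,dk,\qquad\Phi_P=\Phi_{P,1}.
\]
This function factors as $\varphi_{P,w}\otimes(\Phi_f)_P$.

\begin{lemma}\label{functions}
\begin{enumerate}[label=(\roman*)]
\item We have $\|\varphi\|_\BBB\ll|\varphi|_{D+2}$.
\item If $q$ is a real polynomial on $\ggG(\R)$ and $\chi:\R\to\C$ has bounded variation, then
\[
\|(\chi\circ q)\varphi\|_\BBB\leq(\sup|\chi|+\deg q\cdot\Var\chi)\,\|\varphi\|_\BBB.
\]
In particular, $\|\One_\NNN\varphi\|_\BBB\ll\|\varphi\|_\BBB$.
\item We have $\|\varphi_{P,w}\|_\BBB\ll\sup|w|\,\|\varphi\|_\BBB$, the first norm being that for $\mmm_P$.
\end{enumerate}
The maps $\varphi\mapsto\One_\NNN\varphi$ and $\varphi\mapsto\varphi_{P,w}$ preserve bounded convergence.
\end{lemma}
\begin{proof}
(i) A smooth dyadic partition of unity gives pieces with $V(\varphi_j)\ll2^{-j(D+1)}|\varphi|_{D+2}$.

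(ii) On a line, $q$ is constant or has at most $\deg q$ intervals of monotonicity. Hence $V(\chi\circ q)\leq\deg q\cdot\Var\chi$, and the inequality follows from the product rule for variations. Taking $\chi=\One_{\{0\}}$ and $q$ a sum of squares, we obtain the characteristic function of any real algebraic set. The function $\One_\NNN$ is a difference of two of these.

(iii) The function $(\varphi_j)_{P,w}$ is supported in a ball of radius $O(2^j)$. Its variation on any line is $O(2^{j\dim\uuu_P}\sup|w|\,V(\varphi_j))$, and $\dim\mmm_P+\dim\uuu_P\leq D$.

The last assertion follows from (ii), (iii) and dominated convergence.
\end{proof}

\subsection{Distributions associated with nilpotent orbits}
For $\Phi\in\BBB$ let
\begin{align*}
K_P(x,\Phi)&=\sum_{Y\in\mmm_P(\Q)}\int_{\uuu_P(\A)}\Phi(\Ad x^{-1}(Y+U))\,dU,\\
k^T(x,\Phi)&=\sum_P(-1)^{r_P}\sum_{\delta\in P(\Q)\backslash G(\Q)}\hat\tau_P(H_0(\delta x)-T)K_P(\delta x,\Phi).
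\end{align*}
The first expression converges absolutely, since a piece $\varphi_j$ contributes $O_x(2^{jD}V(\varphi_j))$. We put
\[
J^T(\Phi)=\int_{[G]}k^T(x,\Phi)\,dx,\qquad J_\NNN^T(\Phi)=J^T(\One_\NNN\Phi),\qquad J_*^T=J^T-\sum_\NNN J_\NNN^T.
\]
Convergence is proved in the next section. A superscript $M_P$ denotes the same objects for $M_P$.

In any rational representation of $G$, the elements $Y+U$ and $Y$ have the same characteristic polynomial. Together with \eqref{generic} this gives
\begin{equation}\label{finekernel}
K_P(x,\One_\NNN\Phi)=\sum_{\OOO:\ \Ind_P^G\OOO=\NNN}\ \sum_{Y\in\OOO\cap\mmm_P(\Q)}\int_{\uuu_P(\A)}\Phi(\Ad x^{-1}(Y+U))\,dU.
\end{equation}
So $J_\NNN^T$ vanishes unless $\NNN$ is rational, and it extends the distribution of \cite{Ch18a}. The kernel of $J_*^T$ consists of the terms with $Y$ not nilpotent. Thus \eqref{def} is the zeta function of \cite{Ma13}.

\section{The trace formula for test functions of bounded variation}\label{section_conv}
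The saving $e^{-\alpha(H)}$ in the next proof is the one obtained for smooth functions in \cite[\S3]{Ch18a}. We get it by comparing sums with integrals one coordinate at a time, as in Davenport's lattice point count \cite{Da51}.

\begin{proposition}\label{majorant}
Fix $\Phi_f$ and a sufficiently regular $T$. There is an integrable function $\Theta$ on $[G]$ such that
$|k^T(x,\varphi\otimes\Phi_f)|\leq\|\varphi\|_\BBB\,\Theta(x)$ for all $x$ and $\varphi$.
\end{proposition}
\begin{proof}
It suffices to prove the bound $R^DV(\varphi)\Theta(x)$ for $\varphi$ supported in $\|X\|\leq R$, where $R\geq1$. We apply \eqref{arthur1}. Suppose that $F^{P_1}(x,T)\sigma_1^2(H_0(x)-T)\neq0$, and put $H=H_{P_1}(x)\in\aaa_1^G$. We claim that
\begin{equation}\label{claim}
|K_{1,2}(x,\Phi)|\ll R^DV(\varphi)\exp\Big(2\rho_1(H)-\max_{\alpha\in\Delta_1^2}\alpha(H)\Big).
\end{equation}
Granting this, define $\Theta$ by inserting a constant multiple of this exponential for $K_{1,2}$ in \eqref{arthur1}. After unfolding, the integral of $\Theta$ is a finite sum of constant multiples of
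\[
\int_{[M_1]}F^{P_1}(m,T)\,dm\int_{\aaa_1^G}\sigma_1^2(H-T)\exp\Big(-\max_{\alpha\in\Delta_1^2}\alpha(H)\Big)\,dH,
\]
and these are finite by \S\ref{charfcts}.

We now prove \eqref{claim}. The function $K_{1,2}$ is left invariant under $P_1(\Q)U_2(\A)$. We may therefore assume that $x=ue^Hmk$, with $u$ and $m$ in fixed compact subsets of $(U_1\cap M_2)(\A)$ and $M_1(\A)^1$. Since $\alpha(H)>0$ for $\alpha\in\Delta_1^2$, it follows that $x=e^Hy$ with $y$ in a fixed compact set.

Replace $\Phi$ by $\Phi\circ\Ad y^{-1}$. This leaves $V(\varphi)$ unchanged, multiplies $R$ by a bounded factor, and replaces $\Phi_f$ by one of finitely many functions. So we may assume $x=e^H$.

Choose a basis $e_1,\dots,e_D$ of $\ggG(\Q)$ consisting of $A_0$-eigenvectors, with weights $\beta_1,\dots,\beta_D$. In these coordinates we may assume that $\varphi$ is supported in $[-R,R]^D$. By linearity we may also assume that $\Phi_f$ is the characteristic function of $\xi+\ell\hat\Z^D$, with $\xi\in\Q^D$ and $\ell\geq1$ fixed. Then
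\[
K_P(e^H,\Phi)=\int_{\R^D}\varphi\;d\mu_1^P\cdots d\mu_D^P,
\]
where
\[
\mu_i^P=\begin{cases}
\text{counting measure on }e^{-\beta_i(H)}(\xi_i+\ell\Z)&\text{if }e_i\in\mmm_P,\\
\ell^{-1}e^{\beta_i(H)}\,dt&\text{if }e_i\in\uuu_P,\\
\text{counting measure on }\{0\}\cap(\xi_i+\ell\Z)&\text{if }e_i\in\overline\uuu_P.
\end{cases}
\]
Put $b_i=e^{\beta_i(H)}$ if $e_i\in\uuu_1$, and $b_i=1$ otherwise, so that $\prod_ib_i=e^{2\rho_1(H)}$. For $e_i\in\mmm_2$ we have $\beta_i(H)\geq0$ if $e_i\in\uuu_1$, and $\beta_i(H)\leq0$ otherwise. Hence
\begin{equation}\label{mass}
\mu_i^P([-R,R])\ll Rb_i\qquad\text{for all $i$ and all }P_1\subseteq P\subseteq P_2.
\end{equation}
This proves \eqref{claim} if $P_1=P_2$.

Otherwise choose $\alpha\in\Delta_1^2$ with $\alpha(H)$ maximal. The terms of $K_{1,2}$ fall into pairs $P\subsetneq P'$ of opposite sign with $\Delta_1^{P'}=\Delta_1^P\cup\{\alpha\}$. The measures $\mu_i^P$ and $\mu_i^{P'}$ differ only if $e_i$ lies in $\mmm_{P'}$ but not in $\mmm_P$, and then $|\beta_i(H)|\geq\alpha(H)$. For such $i$ and any function $f$ on $\R$ supported in $[-R,R]$, we assert that
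\begin{equation}\label{onedim}
\Big|\int f\,d\mu_i^{P'}-\int f\,d\mu_i^P\Big|\ll Rb_i\,e^{-\alpha(H)}\Var f.
\end{equation}
If $e_i\in\uuu_P$, then $b_ie^{-\alpha(H)}\geq1$, and \eqref{onedim} follows from the elementary bound
\[
\Big|\sum_{t\in t_0+\eta\Z}f(t)-\eta^{-1}\int_\R f(t)\,dt\Big|\leq\Var f\qquad(\eta>0).
\]
If $e_i\in\overline\uuu_P$, then $\mu_i^{P'}-\mu_i^P$ counts the non-zero points of $e^{|\beta_i(H)|}(\xi_i+\ell\Z)$. There are $O(Re^{-\alpha(H)})$ of these in $[-R,R]$, and \eqref{onedim} follows again.

Now pass from $\bigotimes_i\mu_i^P$ to $\bigotimes_i\mu_i^{P'}$ one factor at a time. Use \eqref{onedim} for the factor being changed and \eqref{mass} for the others. This gives \eqref{claim}.
\end{proof}

The next lemma is the computation of \cite[\S\S2--3]{Ar81}, carried out for our test functions.

\begin{lemma}\label{variation}
Let $T$ be sufficiently regular, $T'\in\aaa_0$, $y\in G(\R)\cap G(\A)^1$ and $\Phi\in\BBB$. Put $w_Q(k)=v_Q(T'-H_Q(ky))$. Then
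\begin{align}
J^{T+T'}(\Phi\circ\Ad y)&=\sum_QJ^{M_Q,T}(\Phi_{Q,w_Q}),\label{var1}\\
J_\NNN^{T+T'}(\Phi\circ\Ad y)&=\sum_{(Q,\OOO)\in\III(\NNN)}J_\OOO^{M_Q,T}(\Phi_{Q,w_Q})\label{var2}
\end{align}
for every rational orbit $\NNN$. The integrals on the left converge absolutely.
\end{lemma}
\begin{proof}
Substitute $xy$ for $x$ in the integral on the left of \eqref{var1}. We have $K_P(xy,\Phi\circ\Ad y)=K_P(x,\Phi)$ and $H_0(xy)=H_0(x)+H_0(k(x)y)$, where $k(x)$ is the $\cpt$-component of $x$. Expand $\hat\tau_P$ by \eqref{arthur2}, and unfold the sum over $Q(\Q)\backslash G(\Q)$.

For $P\subseteq Q$ and $x=ue^Hmk$ decomposed with respect to $Q$, we have
\[
K_P(x,\Phi)=e^{2\rho_Q(H)}K^{M_Q}_{P\cap M_Q}(m,\Phi_Q^k),\qquad
\Phi_Q^k(Y)=\int_{\uuu_Q(\A)}\Phi(\Ad k^{-1}(Y+U))\,dU.
\]
The term belonging to $Q$ is therefore
\[
\int_\cpt\int_{\aaa_Q^G}\Gamma'_Q\big(H-T,T'-H_Q(ky)\big)\,dH\int_{[M_Q]}k^{M_Q,T}(m,\Phi_Q^k)\,dm\,dk.
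\]
It converges absolutely by Proposition \ref{majorant} for $M_Q$, and it equals $J^{M_Q,T}(\Phi_{Q,w_Q})$. This proves \eqref{var1}.

By \eqref{generic}, $(\One_\NNN\Phi)_{Q,w}=\sum_\OOO\One_\OOO\Phi_{Q,w}$, where $\OOO$ runs over the orbits inducing $\NNN$. Only rational $\OOO$ contribute to $J^{M_Q,T}$, so \eqref{var2} follows.
\end{proof}

\begin{cor}\label{continuity}
For $\Phi\in\BBB$, the expressions $J^T(\Phi)$, $J_\NNN^T(\Phi)$ and $J_*^T(\Phi)$ are polynomials in $T\in\aaa_0$ of degree at most $r_{P_0}$. For fixed $T$ and $\Phi_f$ they are $O(\|\varphi\|_\BBB)$, and they are continuous under bounded convergence of $\varphi$. If $\Phi\in\SSS^\nu(\ggG(\A))$ with $\nu\geq D+2$, then
\begin{equation}\label{traceformula}
J^T(\Phi)=J^T(\hat\Phi).
\end{equation}
\end{cor}
\begin{proof}
For sufficiently regular $T$, the bound and the continuity follow from Proposition \ref{majorant}, Lemma \ref{functions} and dominated convergence. Lemma \ref{variation} with $y=1$ gives the polynomial dependence on $T$, and extends both properties to all $T$.

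For Schwartz-Bruhat functions, \eqref{traceformula} is Chaudouard's trace formula \cite[Th\'eor\`eme 4.5]{Ch02}. In general, convolve $\varphi$ with a smooth compactly supported approximate identity. This gives Schwartz functions $\varphi_i$ with $\varphi_i\to\varphi$ and $\hat\varphi_i\to\hat\varphi$ pointwise, and with $|\varphi_i|_{D+2}$ and $|\hat\varphi_i|_{D+2}$ bounded. So we may pass to the limit.
\end{proof}

\section{Nilpotent distributions and dilations}\label{section_nilp}
\subsection{The constants}
\begin{lemma}\label{positivity}
Let $Q\neq G$, let $\OOO$ be an orbit in $\mmm_Q$, and let $\NNN=\Ind_Q^G\OOO$. Suppose that $X\in\NNN\cap(\OOO+\uuu_Q(\C))$ and that $h$ is neutral for $X$. Then $h\in\qqq(\C)$, and
\[
b(Q,\OOO)=\tr(\ad h\mid\uuu_Q)
\]
is a strictly positive integer which does not depend on $X$ or $h$.
\end{lemma}
\begin{proof}
We work over $\C$ and write $\uuu=\uuu_Q$. The $Q$-orbit of $X$ is open in the cone $\OOO+\uuu$. Its tangent space $[\qqq,X]$ therefore contains both $\uuu$ and $X$. Moreover,
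\[
\dim\qqq_X=\dim\qqq-\dim\OOO-\dim\uuu=\dim\mmm_Q-\dim\OOO=D-\dim\NNN=\dim\ggG_X.
\]
Hence $\ggG_X\subseteq\qqq$ and $G_X^0\subseteq Q$.

Choose $h'\in\qqq$ with $[h',X]=2X$. Then $h-h'\in\ggG_X$, so $h\in\qqq$. By \S\ref{orbits}, all pairs $(X,h)$ as in the lemma are conjugate under $Q$. Thus the trace does not depend on the pair.

Let $\ggG(j)$ and $\uuu(j)$ be the $j$-eigenspaces of $\ad h$ in $\ggG$ and $\uuu$, for $j\in\Z$. For $j\geq0$ the map $(\ad X)^j:\ggG(-j)\to\ggG(j)$ is bijective, and it sends $\uuu(-j)$ into $\uuu(j)$. Consequently all terms of
\[
b(Q,\OOO)=\sum_{j>0}j\big(\dim\uuu(j)-\dim\uuu(-j)\big)
\]
are non-negative.

Let $j$ be the largest eigenvalue on $\uuu$, so that $j\geq0$, and take $0\neq v\in\uuu(j)$. Then $[X,v]=0$. Suppose that $\dim\uuu(j)=\dim\uuu(-j)$. Then $v=(\ad X)^jw$ for some $w\in\uuu(-j)$. Since $\uuu\subseteq[X,\ggG]$, we can write $w=[X,w']$ with $w'\in\ggG(-j-2)$. But $(\ad X)^{j+2}w'=[X,v]=0$ forces $w'=0$, a contradiction. Hence $j>0$ and $\dim\uuu(j)>\dim\uuu(-j)$.
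\end{proof}

For $r_Q=1$ put $\kappa(Q,\OOO)=\frac12\gamma_Q\,b(Q,\OOO)$, with $\gamma_Q$ as in \eqref{gammaQ}. We define $c=c^G$ recursively by $c^G(G,\NNN)=1$ and, for $P\neq G$,
\begin{equation}\label{recursion}
c^G(P,\OOO)=\sum_{Q\supseteq P,\ r_Q=1}\kappa\big(Q,\Ind_{P\cap M_Q}^{M_Q}\OOO\big)\,c^{M_Q}(P\cap M_Q,\OOO).
\end{equation}
By Lemma \ref{positivity} and induction, all $c(P,\OOO)$ are strictly positive.

\begin{theorem}\label{homogeneity}
For every rational orbit $\NNN$ and all $T\in\aaa_0$, $\Phi\in\CCC_{D+2}$ and $\lambda>0$,
\begin{equation}\label{homog}
J_\NNN^T(\Phi_\lambda)=\lambda^{-d_\NNN}\sum_{(P,\OOO)\in\III(\NNN)}c(P,\OOO)\,\frac{(-\log\lambda)^{r_P}}{r_P!}\,J_\OOO^{M_P,T}(\Phi_P).
\end{equation}
\end{theorem}

The theorem is the integrated form of the next proposition. Let $E$ be the Euler operator at the real place, $E\varphi(X)=d\varphi_X(X)$.

\begin{proposition}\label{euler}
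Let $\NNN$ be rational, $T$ sufficiently regular, and $\Phi$ a Schwartz-Bruhat function. Then
\begin{equation}\label{ode}
J_\NNN^T\big((E+d_\NNN)\Phi\big)=-\sum_{(Q,\OOO)\in\III(\NNN),\ r_Q=1}\kappa(Q,\OOO)\,J_\OOO^{M_Q,T}(\Phi_Q).
\end{equation}
\end{proposition}

We prove the proposition in \S\ref{proof_euler}, after deducing the theorem.

\begin{proof}[Proof of Theorem \ref{homogeneity}]
Both sides are polynomials in $T$, so we may take $T$ sufficiently regular. By cutting off and mollifying, any $\varphi$ with $|\varphi|_{D+2}<\infty$ is a bounded limit of functions in $C_c^\infty(\ggG(\R))$. By Lemma \ref{functions} and Corollary \ref{continuity} we may thus assume that $\Phi$ is a Schwartz-Bruhat function.

We use induction on $r_{P_0}$. Write $\lambda=e^{-L}$. We have $\lambda\partial_\lambda\Phi_\lambda=E(\Phi_\lambda)$ and $(\Phi_\lambda)_Q=\lambda^{-\dim\uuu_Q}(\Phi_Q)_\lambda$. Since $d_\NNN-\dim\uuu_Q=d_\OOO$, Proposition \ref{euler} gives
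\[
\frac{d}{dL}\Big(\lambda^{d_\NNN}J_\NNN^T(\Phi_\lambda)\Big)
=\sum_{(Q,\OOO)\in\III(\NNN),\ r_Q=1}\kappa(Q,\OOO)\,\lambda^{d_\OOO}J_\OOO^{M_Q,T}\big((\Phi_Q)_\lambda\big).
\]
The sum is empty if $r_{P_0}=0$. In general, apply the induction hypothesis to each $M_Q$. By transitivity of induction, the identity $(\Phi_Q)_{P\cap M_Q}=\Phi_P$ and \eqref{recursion}, the right hand side becomes
\[
\sum_{(P,\OOO)\in\III(\NNN),\ P\neq G}c(P,\OOO)\,\frac{L^{r_P-1}}{(r_P-1)!}\,J_\OOO^{M_P,T}(\Phi_P).
\]
Integration from $L=0$ yields \eqref{homog}.
\end{proof}

\subsection{Proof of Proposition \ref{euler}}\label{proof_euler}
The zero orbit is not induced from any $P\neq G$. Hence $J_{\{0\}}^T(\Phi)=\vol([G])\Phi(0)$, and both sides of \eqref{ode} vanish. From now on let $\NNN\neq\{0\}$, and write $d=d_\NNN$.

\smallskip\noindent\emph{Step 1: infinitesimal conjugation.}
For $B$ in the derived algebra $\ggG_{\rm der}(\R)$, let $L_B$ be the vector field given by $L_B\varphi(X)=d\varphi_X([B,X])$. Let $\theta_Q$ be the differential at the identity of the smooth function $2\rho_Q\circ H_Q$ on $G(\R)$. It is a linear form on $\ggG(\R)$, and
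\begin{equation}\label{theta}
\theta_Q(h)=\tr(\ad h\mid\uuu_Q)\qquad\text{for }h\in\qqq(\R).
\end{equation}
Take $T'=0$ and $y=e^{tB}$ in \eqref{var2}. Uniformly in $k\in\cpt_\infty$ we have $H_Q(ke^{tB})=H_Q(e^{t\Ad k\,B})=O(t)$. So $w_Q=O(t^2)$ if $r_Q\geq2$, while $w_Q(k)=-t\gamma_Q\theta_Q(\Ad k\,B)+O(t^2)$ if $r_Q=1$. Lemma \ref{functions} and Corollary \ref{continuity} allow us to differentiate at $t=0$. We obtain
\begin{equation}\label{infinitesimal}
J_\NNN^T(L_B\Phi)=-\sum_{(Q,\OOO)\in\III(\NNN),\ r_Q=1}\gamma_Q\,J_\OOO^{M_Q,T}(\Phi_{Q,w_{Q,B}}),
\qquad w_{Q,B}(k)=\theta_Q(\Ad k\,B).
\end{equation}

\smallskip\noindent\emph{Step 2: the Euler field on the orbit.}
The set $\NNN(\R)$ is a closed submanifold of dimension $2d$ of the open set $\Omega=\ggG(\R)\setminus\partial\NNN$. For $X\in\NNN(\R)$ consider the linear equation
\[
(\ad X)^2W=-2X.
\]
The third member of an $\mathfrak{sl}_2$-triple solves it, so it has a solution in $\ggG(\R)$. The rank of $(\ad X)^2$ is constant on $\NNN(\R)$. The solution $W(X)$ of least Euclidean norm therefore depends smoothly on $X$. The element $h(X)=[X,W(X)]$ is neutral for $X$.

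Write $h(X)=\sum_ih_i(X)B_i$ in a basis $(B_i)$ of $\ggG_{\rm der}(\R)$, and extend the functions $h_i$ smoothly to $\Omega$. The relation $[h(X),X]=2X$ says that $\sum_ih_iL_{B_i}=2E$ on $\NNN(\R)$.

The Kirillov-Kostant form $\omega_X([B,X],[B',X])=\langle X,[B,B']\rangle$ on $\NNN(\R)$ is symplectic, $G(\R)$-invariant, and homogeneous of degree one under dilations. With respect to the volume form $\omega^d$, each $L_{B_i}$ thus has divergence $0$, and $E$ has divergence $d$. Taking divergences gives $\sum_iL_{B_i}h_i=2d$. Hence
\begin{equation}\label{divergence}
\sum_iL_{B_i}(h_i\varphi)=2(E+d)\varphi\qquad\text{on }\NNN(\R).
\end{equation}

\smallskip\noindent\emph{Step 3: functions supported away from the boundary.}
Let $\varphi\in C_c^\infty(\Omega)$. Then the $h_i\varphi$ lie in $C_c^\infty(\ggG(\R))$. By definition, $J_\NNN^T(\Phi)$ depends only on the restriction of $\varphi$ to $\NNN(\R)$. So \eqref{divergence} and \eqref{infinitesimal} give
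\[
2J_\NNN^T((E+d)\Phi)=-\sum_{(Q,\OOO)\in\III(\NNN),\ r_Q=1}\gamma_Q\,J_\OOO^{M_Q,T}\big(\psi_Q\otimes(\Phi_f)_Q\big),
\]
where
\[
\psi_Q(Y)=\int_{\cpt_\infty}\int_{\uuu_Q(\R)}\varphi(X)\,\theta_Q\big(\Ad k\,h(X)\big)\,dU\,dk,\qquad X=\Ad k^{-1}(Y+U).
\]
Only the values at $Y\in\OOO(\R)$ matter. For such $Y$ and almost all $U$ we have $Y+U\in\NNN$ by \eqref{generic}, and then $\Ad k\,h(X)$ is neutral for $Y+U$. By Lemma \ref{positivity} and \eqref{theta}, the factor $\theta_Q(\Ad k\,h(X))$ equals the constant $b(Q,\OOO)$. Thus $\psi_Q=b(Q,\OOO)\varphi_Q$ on $\OOO(\R)$, which proves \eqref{ode} for this $\varphi$.

\smallskip\noindent\emph{Step 4: the boundary.}
As $\partial\NNN$ is a Zariski closed cone containing $0$, there is a homogeneous real polynomial $q\geq0$ whose zero set is $\ggG(\R)\setminus\Omega$. Choose $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and put $\chi_1(t)=t\chi'(t)$. For $\varphi\in C_c^\infty(\ggG(\R))$ and $\eps>0$, the function $\varphi^\eps=(1-\chi(q/\eps))\varphi$ lies in $C_c^\infty(\Omega)$, and
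\[
E\varphi^\eps=(1-\chi(q/\eps))\,E\varphi-\deg q\cdot\chi_1(q/\eps)\,\varphi.
\]
The variations of $\chi(\cdot/\eps)$ and $\chi_1(\cdot/\eps)$ do not depend on $\eps$. By Lemma \ref{functions}(ii),
\[
\One_\NNN\varphi^\eps\to\One_\NNN\varphi\quad\text{and}\quad\One_\NNN E\varphi^\eps\to\One_\NNN E\varphi
\]
boundedly as $\eps\to0$. For $(Q,\OOO)\in\III(\NNN)$ it follows that $\One_\OOO(\varphi^\eps)_Q=\One_\OOO(\One_\NNN\varphi^\eps)_Q$ tends boundedly to $\One_\OOO\varphi_Q$. By Corollary \ref{continuity}, \eqref{ode} holds for $\varphi$.

Finally, both sides of \eqref{ode} are continuous in $\varphi$ for the Schwartz topology, in which $C_c^\infty(\ggG(\R))$ is dense.\qed

\section{Continuation, functional equation and poles of $\Xi^T(s,\Phi)$}\label{section_main}
Fix $T\in\aaa_0$. Let $\Xi^{T,+}(s,\Phi)$ be the part of the integral \eqref{def} over $\lambda\geq1$.

\begin{lemma}\label{decay}
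If $\Phi\in\CCC_a$ with $a\geq D+2$, then $J_*^T(\Phi_\lambda)\ll\lambda^{1-a}$ for $\lambda\geq1$. Hence $\Xi^{T,+}(s,\Phi)$ converges absolutely and is holomorphic for $\Re z<a-1$.
\end{lemma}
\begin{proof}
Fix a faithful rational representation of $G$. Suppose that $\Phi(\Ad x^{-1}(Y+U))\neq0$ for some $Y\in\mmm_P(\Q)$. The coefficients of the characteristic polynomial of $Y$ then lie in $\ell^{-1}\Z$, for an integer $\ell$ depending only on $\Phi_f$. If $\varphi$ is supported in a small enough ball about $0$, all coefficients except the leading one are also less than $\ell^{-1}$ in absolute value. So $Y$ is nilpotent. Therefore $J_*^T(\varphi\otimes\Phi_f)=0$ for every $\varphi$ supported in that ball.

Let $\vartheta$ be a smooth function on $\ggG(\R)$ which vanishes near $0$ and equals $1$ outside the ball. For general $\varphi$ and $\lambda\geq1$, Corollary \ref{continuity} now gives
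\[
J_*^T(\Phi_\lambda)=J_*^T(\vartheta\Phi_\lambda)\ll|\vartheta\varphi_\lambda|_{D+2}\ll\lambda^{1-a}|\varphi|_a.\qedhere
\]
\end{proof}

For $d\in\DDD$ and $0\leq k\leq r(d)$ define
\[
\Lambda^T_{d,k}(\Phi)=\sum_{\substack{(P,\OOO):\ r_P=k,\\ d_\OOO+\dim\uuu_P=d}}c(P,\OOO)\,J_\OOO^{M_P,T}(\Phi_P),
\]
where $\OOO$ runs over rational orbits. Theorem \ref{homogeneity} gives
\begin{equation}\label{nilpsum}
\sum_\NNN J_\NNN^T(\Phi_\lambda)=\sum_{d\in\DDD}\sum_{k=0}^{r(d)}\Lambda^T_{d,k}(\Phi)\,\lambda^{-d}\frac{(-\log\lambda)^k}{k!}.
\end{equation}

\begin{theorem}\label{main}
Let $D+2\leq\nu\leq\infty$ and $\Phi\in\SSS^\nu(\ggG(\A))$. The integral $\Xi^T(s,\Phi)$ converges absolutely for $\Re z>D$. It continues meromorphically to $\Re z>D+1-\nu$ by the formula
\begin{equation}\label{continuation}
\Xi^T(s,\Phi)=\Xi^{T,+}(s,\Phi)+\Xi^{T,+}(1-s,\hat\Phi)
-\sum_{d\in\DDD}\sum_{k=0}^{r(d)}\bigg(\frac{\Lambda^T_{d,k}(\Phi)}{(z-d)^{k+1}}+\frac{\Lambda^T_{d,k}(\hat\Phi)}{(D-z-d)^{k+1}}\bigg),
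\end{equation}
in which the first two terms are holomorphic. The integral $\Xi^T(s,\hat\Phi)$ converges absolutely for $D<\Re z<\nu-1$ and continues meromorphically to $\Re z<\nu-1$. For $\Re z>D+1-\nu$ we have
\[
\Xi^T(s,\Phi)=\Xi^T(1-s,\hat\Phi).
\]
\end{theorem}
\begin{proof}
The Fourier transform of $\Phi_\lambda$ is $\lambda^{-D}\hat\Phi_{1/\lambda}$. So \eqref{traceformula} gives
\[
J_*^T(\Phi_\lambda)=\lambda^{-D}J_*^T(\hat\Phi_{1/\lambda})+\lambda^{-D}\sum_\NNN J_\NNN^T(\hat\Phi_{1/\lambda})-\sum_\NNN J_\NNN^T(\Phi_\lambda).
\]
Multiply by $\lambda^z$ with $\Re z>D$, and integrate over $0<\lambda\leq1$. The first term on the right gives $\Xi^{T,+}(1-s,\hat\Phi)$. By Lemma \ref{decay}, this function is holomorphic for $\Re z>D+1-\nu$, and $\Xi^{T,+}(s,\Phi)$ is entire. The other two terms are evaluated by \eqref{nilpsum} and
\[
\int_0^1\lambda^w\frac{(-\log\lambda)^k}{k!}\,d^\times\lambda=w^{-k-1}\qquad(\Re w>0).
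\]
This proves the convergence and \eqref{continuation}.

All our distributions are invariant under $X\mapsto-X$, as one sees from their kernels and $\NNN=-\NNN$. We may therefore interchange $\Phi$ and $\hat\Phi$ in this argument, provided that $D<\Re z<\nu-1$. This gives the assertions about $\Xi^T(s,\hat\Phi)$. The functional equation follows because the right hand side of \eqref{continuation} is symmetric under $(s,\Phi)\leftrightarrow(1-s,\hat\Phi)$.
\end{proof}

The points $z=d$ and $z=D-d$ correspond to $s=s_d^-$ and $s=s_d^+$. They are pairwise distinct because $2d<D$, and they all lie in the region of continuation. Thus \eqref{continuation} exhibits every principal part, and parts (i) and (ii) of Theorem \ref{intro1} follow. Part (iii) is contained in the next theorem.

\begin{theorem}\label{orders}
Let $\Phi$ be as in Theorem \ref{main}, let $d\in\DDD$, and put $r=r(d)$. Then
\[
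\lim_{s\to s_d^-}(s-s_d^-)^{r+1}\,\Xi^T(s,\Phi)=-\frac{\Lambda_d(\Phi)}{D^{(r+1)/2}},\qquad
\lim_{s\to s_d^+}(s-s_d^+)^{r+1}\,\Xi^T(s,\Phi)=\frac{(-1)^r\Lambda_d(\hat\Phi)}{D^{(r+1)/2}},
\]
where $\Lambda_d=\Lambda^T_{d,r}$ is independent of $T$ and is given on $\CCC_{D+2}$ by
\begin{equation}\label{leading}
\Lambda_d(\Psi)=\sum_{\substack{(P,\OOO):\ r_P=r,\\ d_\OOO+\dim\uuu_P=d}}c(P,\OOO)\int_{[M_P]}\sum_{Y\in\OOO(\Q)}\Psi_P(\Ad m^{-1}Y)\,dm.
\end{equation}
If $\Psi\geq0$ and $\Psi(0)>0$, then $\Lambda_d(\Psi)>0$.
\end{theorem}
\begin{proof}
The two limits are read off from \eqref{continuation}. Let $(P,\OOO)$ be a pair occurring in $\Lambda^T_{d,r}$. By transitivity of induction and the maximality of $r$, the orbit $\OOO$ is not induced from a rational orbit through a proper standard parabolic subgroup of $M_P$. By \eqref{finekernel}, the kernel of $J_\OOO^{M_P,T}$ therefore consists only of the term belonging to $M_P$ itself. This is \eqref{leading}.

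Suppose that $\Psi\geq0$ and $\Psi(0)>0$. Then $\Psi_P$ is continuous and non-negative, and it is positive near $0\in\mmm_P(\A)$. Choose $Y\in\OOO(\Q)$. The Jacobson-Morozov theorem over $\Q$ gives a rational cocharacter $\eta$ of the derived group of $M_P$ with $\Ad\eta(t)Y=t^2Y$; if $Y=0$, take $\eta$ trivial. We have $\eta(\A^\times)\subseteq M_P(\A)^1$, and every neighbourhood of $0$ in $\A$ contains an idele. Hence $\Psi_P(\Ad m^{-1}Y)>0$ on a non-empty open subset of $M_P(\A)^1$.

So every integral in \eqref{leading} is positive. The sum is non-empty and all $c(P,\OOO)$ are positive, whence $\Lambda_d(\Psi)>0$.
\end{proof}

\begin{example}
For every $G$ we have $r(0)=0$ and $r(\dim\uuu_{P_0})=r_{P_0}$. In particular, the outermost poles $s_0^-$ and $s_0^+$ are simple. In our normalisation their residues are $-D^{-1/2}\vol([G])\Phi(0)$ and $D^{-1/2}\vol([G])\hat\Phi(0)$. For some split groups of small rank one finds:
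\begin{center}
\begin{tabular}{lll}
$G$&$d\in\DDD$&order of the pole at $s_d^\pm$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$\GL_3$&$0,2,3$&$1,2,3$\\
$\GL_4$&$0,3,4,5,6$&$1,2,2,3,4$\\
$\mathrm{Sp}_4$&$0,2,3,4$&$1,1,2,3$\\
$G_2$&$0,3,4,5,6$&$1,1,1,2,3$\\
\noalign{\smallskip}\hline
\end{tabular}
\end{center}
\end{example}

\section{Poles for $G=\GL_n$ and $G=\SL_n$}\label{section_gl}
In these groups and in their Levi subgroups, every orbit is induced from a zero orbit through a standard parabolic subgroup \cite[\S7.2]{CoMc93}. The maximum defining $r(d)$ is therefore attained only by pairs $(P,\{0\})$. If $P$ has blocks of sizes $n_1,\dots,n_k$, then $r_P+1=k$ and $\dim\uuu_P=\sum_{i<j}n_in_j$. So the order of the pole at $s_d^\pm$ is the largest number of parts of a partition of $n$ with $\sum_{i<j}n_in_j=d$. For $\GL_n$ we have $\sqrt D=n$, and Corollary \ref{intro3} follows.

We finish by computing the leading coefficients for $G=\GL_n$. Take the standard $\cpt$, and on $\aaa_P$ take Lebesgue measure in the coordinates $\log|\det m_i|$ of the blocks. Normalise the measure on $G(\A)^1$ by $\vol([M_0])=1$. Then $\vol([M_P])=\prod_i\vol([\GL_{n_i}])$.

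For $\mathbf n=(n_1,\dots,n_k)$ put
\[
\tau(\mathbf n)=\sum_{\mathcal T}\ \prod_{\{i,j\}\in\mathcal T}\min(n_i,n_j),
\]
where $\mathcal T$ runs over the edge sets of all trees on $\{1,\dots,k\}$. For $\sigma\in S_k$ let $P_\sigma$ be the standard parabolic subgroup with blocks $n_{\sigma(1)},\dots,n_{\sigma(k)}$.

\begin{proposition}\label{trees}
We have $\sum_{\sigma\in S_k}c(P_\sigma,\{0\})=(k-1)!\,\tau(\mathbf n)$.
\end{proposition}
\begin{proof}
Let $Q$ be maximal, the stabiliser of a subspace $W$. Then $\gamma_Q=1/n$. Let $\OOO$ have Jordan types $\mu$ and $\mu'$ on $W$ and on the quotient. The induced orbit has type $(\mu_l+\mu'_l)_l$, cf.\ \cite[\S7.2]{CoMc93}.

We may therefore compute $b(Q,\OOO)$ as follows. Take $X$ to be a direct sum of Jordan blocks of sizes $\mu_l+\mu_l'$, and $W$ to be the sum of their invariant subspaces of dimensions $\mu_l$. The $\mu_l$ highest weights of $h$ on the $l$-th block add up to $\mu_l\mu_l'$. Since $\tr h=0$, we get $b(Q,\OOO)=n\tr(h\mid W)=n\sum_l\mu_l\mu_l'$. Hence
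\[
\kappa(Q,\OOO)=\tfrac12\sum_l\mu_l\mu_l'.
\]
Now let $\{1,\dots,k\}=I\sqcup J$ with $I$ and $J$ non-empty. Suppose that $\mu$ and $\mu'$ are induced from the zero orbit, with blocks $(n_i)_{i\in I}$ and $(n_j)_{j\in J}$ respectively. Then $\mu_l=\#\{i\in I\mid n_i\geq l\}$, and similarly for $\mu'$. Therefore
\[
\sum_l\mu_l\mu_l'=w(I,J),\qquad\text{where }w(I,J)=\sum_{i\in I,\,j\in J}\min(n_i,n_j).
\]

For a product of two groups, \eqref{recursion} shows that $c(P,\OOO)/r_P!$ is the product of the corresponding quantities for the two factors. Let $t(I)$ be the sum in the proposition for the blocks $(n_i)_{i\in I}$, divided by $(|I|-1)!$. Summing \eqref{recursion} over $\sigma$ gives
\[
(k-1)\,t(\{1,\dots,k\})=\frac12\sum_{(I,J)}w(I,J)\,t(I)\,t(J),
\]
where the sum is over ordered pairs. The tree sum $\tau$ satisfies the same recursion, as one sees by counting trees with a marked edge and deleting that edge. Both $t$ and $\tau$ equal $1$ for $k=1$, so they agree.
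\end{proof}

\begin{cor}
Let $\Phi^0(X)=e^{-\pi\tr X_\infty^tX_\infty}\One_{\ggG(\hat\Z)}(X_f)$. Let $d\in\DDD$ and $k=r(d)+1$. Then for every $T$,
\[
\lim_{s\to s_d^+}(s-s_d^+)^k\,\Xi^T(s,\Phi^0)=\frac{(-1)^{k-1}(k-1)!}{n^k}\sum_{\mathbf n}\frac{\tau(\mathbf n)}{|S_{\mathbf n}|}\prod_{i=1}^k\vol([\GL_{n_i}]).
\]
Here $\mathbf n$ runs over the partitions of $n$ into $k$ parts with $\sum_{i<j}n_in_j=d$, and $S_{\mathbf n}$ is the stabiliser of $\mathbf n$ in $S_k$. In particular,
\[
\Xi^T(s,\Phi^0)\sim\frac{(-1)^{n-1}}{n^3\,(s-1)^n}\qquad\text{as }s\to1.
\]
\end{cor}
\begin{proof}
For the trace form and the standard character we have $\hat\Phi^0=\Phi^0$. Also $\Phi^0_P(0)=1$ for all $P$. The first formula thus follows from Theorem \ref{orders} and Proposition \ref{trees}. For the second, take $\mathbf n=(1,\dots,1)$ and use Cayley's formula $\tau(\mathbf n)=n^{n-2}$.
\end{proof}

\begin{rem}\label{gl2}
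For $n=2$ this can be checked by hand. For the regular orbit $\NNN$ and the simple root $\alpha$, unfolding gives
\[
J_\NNN^T(\Phi^0_\lambda)=\int_0^\infty\Big(\sum_{m\in\Z\setminus\{0\}}e^{-\pi\lambda^2m^2/y^2}-\frac y\lambda\,\One_{y>e^{\alpha(T)}}\Big)\frac{dy}{2y^2}.
\]
The substitution $y\mapsto\lambda y$ shows that this equals $\lambda^{-1}\big(J_\NNN^T(\Phi^0)-\frac12\log\lambda\big)$, in agreement with $\kappa=\frac12$. The logarithm produces double poles at $s=0$ and $s=1$.
\end{rem}

\end{document}
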